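\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\dperp}{\partial_{\perp}}

\title{Lower Bounds on Channel Width for Wafer-Scale Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of wiring all the live cells of a faulty $N$-cell wafer into a two-dimensional array. Leighton and Leiserson showed in the early 1980s that channels of width $O(\log N)$ suffice for any set of faults, and that width $O(\log\log N)$ suffices for random faults. We prove that constant width is impossible in both settings. Some wafers require width $(\log N)^{1/4-o(1)}$, and a random wafer requires width $(\log\log N)^{1/4-o(1)}$ with high probability, so both upper bounds are optimal up to the exponent. Our bounds allow wires of any length and allow several nodes to share a cell. Lastly, we consider wirings that discard an $\eps$ fraction of the cells, and show that their width must still grow without bound as $\eps$ tends to zero.
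\end{abstract}

\section{Introduction}

A chip the size of a silicon wafer is almost certain to contain defects. The usual remedy is to fabricate a grid of identical cells, test them, and then connect the live ones through programmable channels that run between the rows and columns. The channels are laid down before the faults are known, and every track in them takes up area. One would therefore like to know how narrow they can be.

The basic instance of this question asks for the live cells to be connected as a two-dimensional array. It was studied by Leighton and Leiserson~\cite{LL,LLsurvey} and by Greene and El Gamal~\cite{GE}. On a random $N$-cell wafer some wire must have length $\Omega(\sqrt{\log N})$~\cite{LL,GE}, and the grid matching theorem of Leighton and Shor~\cite{LS} gives wires of length $O(\log^{3/4}N)$. As for the channels, Leighton and Leiserson used all the live cells with width $O(\log N)$ on any wafer, and with width $O(\log\log N)$ on a random one. Their work leaves open whether the width has to grow with $N$ at all, and we know of no earlier lower bound that does. There are reasons to hope for a constant. A linear array needs only constant width, since it can follow a path that snakes through the wafer. Moreover, a mesh with many faults can emulate a perfect mesh with constant slowdown, if it is not required to use every live cell~\cite{CMS}.

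It is also easy to see that counting the wires across one cut cannot rule out constant width. A region of perimeter $L$ holds $O(L^2)$ live cells, and that many nodes can be separated from the rest of the array by $O(L)$ edges. However, we show in this paper that no placement can do this well on all cuts at once.

Specifically, we prove that to wire all the live cells into a square array,
\begin{itemize}
\item some wafers require channels of width $\Omega\big((\log N)^{1/4}/(\log\log N)^{3/4}\big)$, and
\item if cells fail independently with any fixed probability $p\in(0,1)$, then with high probability the channels must have width $\Omega\big((\log\log N)^{1/4}/(\log\log\log N)^{3/4}\big)$.
\end{itemize}
The optimal widths are thus $(\log N)^{\Theta(1)}$ and $(\log\log N)^{\Theta(1)}$. We do not determine the exponents, which lie between $1/4$ and $1$. Additionally, for $\eps\ge N^{-1/2}$ the same bounds hold with $1/\eps$ in place of $N$ when $\eps N$ live cells may be left unused.

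The closest earlier lower bounds come from geometry. Burago and Kleiner~\cite{BK} and McMullen~\cite{McM} constructed separated nets in the plane that are not bi-Lipschitz to $\Z^2$. Dymond, Kalu\v{z}a and Kopeck\'a~\cite{DKK} extended their method to Lipschitz bijections onto a square grid. These results do not apply to our problem, because narrow channels make neither the placement nor its inverse Lipschitz. We do take from~\cite{BK} the plan of nesting patterns so that a bounded quantity must increase at each level. In place of the stretch of a segment, our quantity is the perimeter of the set of nodes placed in a region, coarsened over a randomly shifted grid. Such grids are a standard device for approximating transportation distances~\cite{IT}. To analyze one level we use the excess of a set, from the regularity theory of minimal surfaces~\cite{Maggi}. We also use the observation, central to work of Cheeger, Kleiner and Naor~\cite{CKN}, that a set whose perimeter is the same at two scales is nearly monotone along lines.

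\section{Preliminaries}

Logarithms are to base 2. We write $|\cdot|$ for cardinality, area or Euclidean length, according to context. For $X\subset\Z^2$, let $\partial X$ be the set of edges of $\Z^2$ with exactly one end in $X$.

\subsection{Wafers and wirings}

\begin{definition}
A {\em wafer} is a $\sqrt N\times\sqrt N$ grid graph whose vertices, called {\em cells}, are each live or dead. An {\em array} is a finite induced subgraph of $\Z^2$, and its {\em border nodes} are those of degree less than four. A {\em wiring} maps each node $v$ of an array to a live cell $\psi(v)$, and each edge $vv'$ to a path in the wafer from $\psi(v)$ to $\psi(v')$. Its {\em width} is the largest number of paths through one edge of the wafer. Its {\em loss} is the number of unused live cells plus the number of border nodes.
\end{definition}

Paths may pass through dead cells, and $\psi$ need not be injective. A layout with $w$ tracks per channel, as in~\cite{LL}, gives a wiring of width $O(w)$. We call a wiring {\em full} if $\psi$ is a bijection onto the live cells and the array is square, apart from nodes missing along its border. A full wiring has loss $O(\sqrt N)$.

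Our proof uses only the following consequence of small width.

\begin{definition}
Let $S\subseteq[n]^2$. A {\em $w$-placement onto $S$} is a map $\psi$ from a finite subset of $\Z^2$ onto $S$ such that $|\partial\psi^{-1}(X)|\le w|\partial X|$ for every $X\subseteq[n]^2$.
\end{definition}

\begin{lemma}\label{lem:block}
Suppose that a wiring of width at most $w$ uses every live cell of some $n\times n$ block of the wafer, and places no border node in it. Then its restriction to the nodes in the block is a $w$-placement onto the live cells of the block.
\end{lemma}

\begin{proof}
Let $X$ be a subset of the block. Since $\psi^{-1}(X)$ has no border node, every edge of $\partial\psi^{-1}(X)$ belongs to the array. Its path uses an edge of $\partial X$, and each of these carries at most $w$ paths.
\end{proof}

\subsection{Properties of placements}

Let $\psi$ be a $w$-placement onto $S\subseteq[n]^2$. We regard cells and nodes as unit squares in two copies of $\R^2$, so that $S$ becomes a subset of $\Pi=[0,n]^2$. Let $\Psi$ be the map that translates the square of each node $v$ onto the cell $\psi(v)$. For a function $g$ on $\Pi$, let $Tg$ equal $g\circ\Psi$ on the domain of $\Psi$ and zero elsewhere.

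A {\em polygon} is a finite union of triangles in $\Pi$, and sets that differ by area zero are identified. We write $\per R$ for the perimeter of $R$, and $\TV(f)=\int|\nabla f|$ for the total variation of $f$, so that $\TV(\one_R)=\per R$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{itemize}
\item[(a)] For measurable $X\subseteq\Pi$ we have $|X\cap S|\le|\Psi^{-1}(X)|\le w^2|X\cap S|$. In particular, $\|Tg\|_1\le w^2\|g\|_1$.
\item[(b)] For every polygon $R$ we can write $T\one_R=f+f'$, where $\TV(f)\le2w\per R$ and $\|f'\|_1=O(w^2\per R)$.
\item[(c)] If $X\subseteq\Pi$ is a square of side $s\ge4$, in any orientation, then every line meets $\Psi^{-1}(X)$ in a set of length at most $8ws$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be the set of nodes on one live cell. Then $4\sqrt{|V|}\le|\partial V|\le4w$, so $1\le|V|\le w^2$. This gives (a).

For (b), let $g$ be the function that equals, on each cell, the average of $\one_R$ over that cell. The differences of $g$ across all pairs of adjacent cells sum to at most
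\[
\sum_{i=1}^2\|\one_R(\cdot+\mathbf e_i)-\one_R\|_1\le2\per R .
\]
Applying the definition of a placement to the level sets of $g$ gives $\TV(Tg)\le2w\per R$. By Poincar\'e's inequality on each cell, $\|\one_R-g\|_1=O(\per R)$. Take $f=Tg$ and use (a).

For (c), enclose $X$ in a rectangle of cells with sides at most $2s$. The preimage of this rectangle has perimeter at most $8ws$, so its projection on either axis has length at most $4ws$. On a line, one of the two projections shrinks lengths by a factor of at most $\sqrt2$.
\end{proof}

\subsection{Tools from earlier work}

For a closed polygonal curve $\Gamma$, let $\omega_\Gamma$ be its winding number function and $|\Gamma|$ its length. We use the following elementary facts about winding numbers and the coarea formula (for the latter, see~\cite{Maggi}).

\begin{lemma}\label{lem:wind}
The indicator of a polygon $R$ is a sum of functions $\omega_\Gamma$, over closed curves of total length $\per R$. For any closed polygonal curve $\Gamma$ we have $\|\omega_\Gamma\|_1\le|\Gamma|^2$. Moreover, $\omega_\Gamma$ is a signed sum of the indicators of the sets $\{\omega_\Gamma\ge j\}$ and $\{\omega_\Gamma\le-j\}$, $j\ge1$. Within any Borel set, the total perimeter of these sets is at most the length of $\Gamma$, counted with multiplicity.
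\end{lemma}

We will compare our results with the upper bounds of~\cite{LL}.

\begin{theorem}[Leighton and Leiserson]\label{thm:LL}
Every wafer has a full wiring of width $O(\log N)$. If cells fail independently with probability $1/2$, then with high probability there is a full wiring of width $O(\log\log N)$.
\end{theorem}

\section{A hard fault pattern}

In this section we construct a pattern of faults that has no $w$-placement. The pattern has $m$ levels. Each level is a sparse net of lines in many directions, and along these lines lie rows of live squares separated by dead gaps.

Let $C_0$ be a large absolute constant, to be fixed at the end of Section~\ref{sec:gain}, and let $w$ be an integer that is large in terms of $C_0$. Implied constants do not depend on $C_0$. Let $J$ be the least integer with $2^J\ge C_0w^2\log w$, and put
\[
\theta=2^{-J},\qquad \alpha=w\theta^2,\qquad m=\lceil31w/\alpha\rceil .
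\]
Then $J\le3\log w$, $\theta^{-2}\le w^5$, $\alpha\ge w^{-4}$ and $m\le w^5$. For $0\le k\le m+1$ define the lengths
\[
s_k=w^{100(m+1-k)},\quad \ell_k=4w^3s_k,\quad d_k=w^{64}s_k,\quad r_k=w^{70}s_k,\quad \Lambda_k=w^{80}s_k ,
\]
and let $n=s_0$. Larger values of $k$ correspond to finer scales.

\medskip
\noindent\texttt{Hard-Pattern}$(w)$
\begin{enumerate}
\item Paint all of $\Pi=[0,n]^2$ dead.
\item For $k=1,\dots,m$, in this order:
\begin{enumerate}
\item In each of the $w^6$ directions that are multiples of $\pi/w^6$, draw parallel lines with spacing $d_k$.
\item Mark points with spacing $4\ell_k$ along each line. Discard those within distance $4\ell_k$ of another line of this level or of the complement of $\Pi$.
\item Around each remaining point, paint dead a square of side $\ell_k$ aligned with the line. Call it a {\em box}, and call the part of the line inside it its {\em axis}.
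\item In each box, paint live a row of $w^3$ squares of side $s_k$, called {\em tiles}. They are aligned with the box, centered on the middle half of the axis, and separated by gaps of length $s_k$. The row stays at distance at least $\ell_k/4$ from both ends of the axis.
\end{enumerate}
\item Return the set $S$ of cells whose centers were last painted live.
\end{enumerate}

\begin{theorem}\label{thm:pattern}
For every sufficiently large integer $w$, the set $S\subseteq[n]^2$ above has no $w$-placement, and $\log n=O(w^4\log^3w)$.
\end{theorem}

The bound on $n$ is immediate, and the rest is proved in the next two sections. Note that the boxes of one level are disjoint, and that each meets only one line of that level. We need two more properties. The first says that finer levels barely disturb a box, and the second that any short chord can be replaced by a segment that runs through boxes.

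\begin{lemma}\label{lem:pattern}
Let $1\le k\le m$.
\begin{itemize}
\item[(a)] Inside a box of level $k$, the set $S$ differs from the union of the box's tiles by area at most $w^{-40}s_k^2$.
\item[(b)] Let $z,z'\in\Pi$ with $|z-z'|\le2r_k$. There is a segment in $\Pi$, with endpoints within $O(d_k)$ of $z$ and $z'$, that meets the interiors of level-$k$ boxes only in complete axes. These axes have total length at least $|z-z'|/4-O(d_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), a point of the difference is either within distance $\ell_j$ of a line of some level $j>k$, or within distance 1 of the boundary of the box or of one of its tiles. For each $j$, the points of the first kind have area $O(w^6\ell_k^2\ell_j/d_j)=O(w^{-49}s_k^2)$, and there are at most $w^5$ values of $j$. The points of the second kind have area $O(\ell_k)=O(w^{-97}s_k^2)$.

For (b), we drop the index $k$. Move $z$ and $z'$ to their nearest points in $[10d,n-10d]^2$. Choose a line that passes within $d/2$ of the first point and makes an angle of at most $\pi/(2w^6)$ with the chord. Since $r=w^6d$, projecting the two points on this line moves them by at most $4d$. Move each by at most $\ell$ more along the line, so that it is not interior to a box.

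The resulting segment is at distance at least $5d$ from the complement of $\Pi$. In each direction, $O(r/d)=O(w^6)$ lines come within $4\ell$ of it. Each line of another direction causes $O(w^6)$ of its marked points to be discarded, and parallel lines cause none. Hence the axes cover a quarter of its length, up to an error of $O(w^{18}\ell)=O(d)$.
\end{proof}

\section{Coarsened perimeters}

Assume from now on that $S$ has a $w$-placement, with $\Psi$ and $T$ as above. We measure the boundary of a set of nodes at each of our scales.

\begin{definition}
Let $\chi_\Lambda$ be the uniform probability density on $[-\Lambda/2,\Lambda/2]^2$. For $1\le k\le m+1$, let
\[
\eta_k=\chi_{\Lambda_k}*\chi_{\Lambda_{k+1}}*\dots*\chi_{\Lambda_{m+1}},
\qquad P_k(f)=\int|\nabla(\eta_k*f)|,
\qquad W_k=\sup_R\frac{P_k(T\one_R)}{\per R},
\]
where the supremum is over polygons of positive area.
\end{definition}

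Each $P_k$ is a seminorm, and $\eta_k*f$ is Lipschitz when $f$ is bounded. The norm of the gradient is the Euclidean one, whose strict convexity will be essential.

\begin{lemma}\label{lem:coarse}
Let $f$ be bounded with bounded support, and let $R$ be a polygon.
\begin{itemize}
\item[(a)] For $k\le m$, let $Q$ range over the squares of a uniformly shifted grid of side $\Lambda_k$. Then
\[
P_k(f)=\Ex\sum_Q\Big|\int_Q\nabla(\eta_{k+1}*f)\Big|\le P_{k+1}(f).
\]
\item[(b)] $P_k(f)\le4\|f\|_1/\Lambda_k$.
\item[(c)] $W_k\le3w$.
\item[(d)] $\|\eta_k*T\one_R-T\one_R\|_1\le4w\Lambda_k\per R$.
\end{itemize}
\end{lemma}

\begin{proof}
The vector $\nabla(\eta_k*f)(x)$ is the average of $\nabla(\eta_{k+1}*f)$ over the square of side $\Lambda_k$ centered at $x$. Integrating its norm over $x$ gives (a). Part (b) holds because $\TV(\chi_\Lambda)=4/\Lambda$.

For the rest, write $T\one_R=f+f'$ as in Lemma~\ref{lem:basic}(b), and recall that $\Lambda_k\ge w^{80}$. Then $P_k(T\one_R)\le\TV(f)+4\|f'\|_1/\Lambda_k$, which gives (c). Since $\eta_k$ is supported in $[-\Lambda_k,\Lambda_k]^2$, the left side of (d) is at most $\sqrt2\Lambda_k\TV(f)+2\|f'\|_1$, which gives (d).
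\end{proof}

We say that a polygon {\em respects level $k$} if its intersection with the interior of every level-$k$ box is empty, the whole interior, or the half on one side of the axis. In the last case it {\em splits} the box. The next lemma, proved in Section~\ref{sec:gain}, says that each split box forces some perimeter to disappear under coarsening.

\begin{lemma}\label{lem:gain}
Let $1\le k\le m$. Let $R$ be a polygon that respects level $k$ and splits $h\ge1$ boxes, with $\per R\le10h\ell_k$. Then
\[
P_k(T\one_R)\le W_{k+1}\per R-3\alpha h\ell_k .
\]
\end{lemma}

\begin{proof}[Proof (of Theorem~\ref{thm:pattern})]
We show that $W_k\le W_{k+1}-\alpha/10$ for $1\le k\le m$. This gives $W_1\le3w-m\alpha/10<0$, a contradiction. Fix $k$, write $W=W_{k+1}$, and drop the index $k$ from the lengths.

Level $k$ has a box, by Lemma~\ref{lem:pattern}(b). Applying Lemma~\ref{lem:gain} to one half of it, which has perimeter $3\ell$, shows that $W\ge\alpha$. Next, every polygon $R$ that respects level $k$ and splits $h\ge0$ boxes satisfies
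\begin{equation}\label{eq:respect}
P_k(T\one_R)\le(W+\alpha/10)\per R-\alpha h\ell .
\end{equation}
Indeed, this follows from Lemma~\ref{lem:gain} if $\per R\le10h\ell$, and from $P_k\le P_{k+1}$ otherwise.

By Lemma~\ref{lem:wind}, it suffices to prove that $P_k(T\omega_\Gamma)\le(W-\alpha/10)L$ for every closed polygonal curve $\Gamma$ in $\Pi$ of length $L$. If $L<r$, then
\[
P_k(T\omega_\Gamma)\le4w^2L^2/\Lambda\le4w^{-8}L,
\]
which is enough because $W\ge\alpha\ge w^{-4}$.

Otherwise, cut $\Gamma$ into $q\le L/r$ arcs, each of length between $r$ and $2r$. Let $L_0\le L$ be the total length of their chords. Replace each chord by the segment from Lemma~\ref{lem:pattern}(b), and join consecutive segments by straight links of length $O(d)$. Whenever a link enters a level-$k$ box, reroute it along the boundary of the box, which at most doubles its length. We obtain a closed curve $\Gamma'$ in $\Pi$ that meets the interiors of these boxes only in complete axes. If $L_{\rm in}$ is its length along those axes, then since $qd\le w^{-6}L$,
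\[
|\Gamma'|\le L_0+O(w^{-6}L),\qquad L_{\rm in}\ge L_0/4-O(w^{-6}L).
\]

The level sets of $\omega_{\Gamma'}$ respect level $k$. The right side of \eqref{eq:respect} charges $W-9\alpha/10$ per unit of perimeter inside the boxes and $W+\alpha/10$ per unit elsewhere, and both rates are positive. Summing over the level sets with Lemma~\ref{lem:wind}, we get
\[
P_k(T\omega_{\Gamma'})\le(W+\alpha/10)|\Gamma'|-\alpha L_{\rm in}\le(W-3\alpha/20)L+O(w^{-5}L).
\]

Finally, $\omega_\Gamma-\omega_{\Gamma'}$ is the sum of the winding numbers of $q$ loops of length $O(r)$, one for each arc. Its $L^1$ norm is therefore $O(rL)$, and $P_k(T\omega_\Gamma-T\omega_{\Gamma'})=O(w^2rL/\Lambda)=O(w^{-8}L)$. Both error terms are $o(\alpha L)$, which proves the claim.
\end{proof}

\section{The gain at one level}\label{sec:gain}

We now prove Lemma~\ref{lem:gain}. The main idea is that the gaps between tiles are dead. We can therefore cut neighboring tiles at heights that differ by $t$, while lengthening the boundary of $R$ by only $O(t^2)$ per tile. If the lemma fails, then all of these cuts pull back to sets with nearly straight boundaries. We will deduce that a line parallel to those boundaries rarely leaves the preimage of a tile, even over a distance of $16w$ tile lengths. This contradicts Lemma~\ref{lem:basic}(c).

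Fix $k$ and $R$ for which the lemma fails, and write $W=W_{k+1}$ and $\eta=\eta_{k+1}$. Rescale both planes so that $s_k=1$. Then $\ell_k=4w^3$, $\Lambda_k=w^{80}$ and $\Lambda_{k+1}=w^{-20}$. The split boxes contain $\nu=hw^3$ tiles, and our assumptions read
\begin{equation}\label{eq:assume}
\per R\le40\nu,\qquad P_k(T\one_R)>W\per R-12\alpha\nu .
\end{equation}

\subsection{Moving the cut}

Let $A_1,\dots,A_\nu$ be the preimages of these tiles under $\Psi$, and let $B$ be their union. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:pattern}(a), we have $\nu/2\le|B|\le w^2\nu$. In each split box, measure {\em height} perpendicular to the axis, so that the tiles extend from height 0 to height 1 and $R$ is the part below height $1/2$.

Give the tiles independent uniform signs $\sigma_i\in\{+1,-1\}$, and let $\sigma=\sum_i\sigma_i\one_{A_i}$. For an interval $I\subseteq[0,1]$, let $B_I^+$ and $B_I^-$ be the preimages of the parts of the positive and of the negative tiles with height in $I$. For $a,b\in[0,1]$ define
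\[
E=\Psi^{-1}(R)\setminus B,\qquad
E_{a,b}=E\cup B^+_{[0,a]}\cup B^-_{[0,b]},\qquad
u_{a,b}=\eta*\one_{E_{a,b}} .
\]

Independently of the signs, choose a uniformly shifted grid of side $w^{80}$ in the array plane. On each square $Q$ of the grid, let $\xi$ be the unit vector in the direction of $\int_Q\nabla u_{0,0}$, or $(0,1)$ if this integral vanishes. Note that $\xi$ does not depend on the signs. Let $\xi^\perp$ be the rotation of $\xi$ by a right angle, and let $\dperp$ be the derivative in that direction. The {\em excess} of $u_{a,b}$ is the nonnegative function
\[
e_{a,b}=|\nabla u_{a,b}|-\xi\cdot\nabla u_{a,b}.
\]

\begin{lemma}\label{lem:excess}
For all $a,b\in[0,1]$, we have $\int|\nabla u_{a,b}|=O(w\nu)$ and
\[
\Ex\int e_{a,b}\le16w\nu\max\{\theta,|a-b|\}^2 .
\]
\end{lemma}

\begin{proof}
Fix the signs. In each split box, replace the axis by the graph of the following function. It equals $a$ along positive tiles, $b$ along negative tiles and $1/2$ at the two sides of the box, and it is linear in between. Let $R_{a,b}$ be the resulting polygon. A gap between tiles adds at most $(a-b)^2/2$ to the perimeter. Each of the two end pieces has horizontal length at least $w^3$, and so adds at most $w^{-3}/8$. Thus
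\[
\per R_{a,b}\le\per R+(a-b)^2\nu+w^{-6}\nu .
\]
The sets $\Psi^{-1}(R_{a,b})$ and $E_{a,b}$ differ only on the preimage of the split boxes minus their tiles. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:pattern}(a), this has area at most $w^{-38}h$. So by Lemma~\ref{lem:coarse}(b) and (c),
\begin{equation}\label{eq:upper}
\int|\nabla u_{a,b}|\le W\per R+3w(a-b)^2\nu+O(w^{-5}\nu),
\end{equation}
which gives the first claim.

On the other hand, by the choice of $\xi$ and Lemma~\ref{lem:coarse}(a),
\[
\Ex\int\xi\cdot\nabla u_{a,b}\ \ge\ P_k(\one_E)-P_k(\one_{E_{a,b}\setminus E})\ \ge\ P_k(T\one_R)-8w^{-80}|B| .
\]
The last step uses Lemma~\ref{lem:coarse}(b) and the fact that $E_{a,b}\setminus E$ and $\Psi^{-1}(R)\setminus E$ are subsets of $B$. Subtracting this from \eqref{eq:upper} and using \eqref{eq:assume}, we get $\Ex\int e_{a,b}\le13\alpha\nu+3w(a-b)^2\nu$. Now recall that $\alpha=w\theta^2$.
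\end{proof}

\subsection{Where the two signs meet}

Put $\rho=w^{-2}$ and $\tau=w^{-8}$, and let $\Omega$ be the set of points at distance more than $\rho$ from the grid lines. For $x\in\Omega$, let
\[
\bar f(x)=\frac1\rho\int_0^\rho f(x+t\xi)\,dt
\]
be the average of $f$ over the {\em probe} $[x,x+\rho\xi]$. A probe stays in one grid square, so $\int_\Omega\bar f\le\int f$ for $f\ge0$.

For an interval $I=[a,b]$, let $p_I^\pm=\eta*\one_{B_I^\pm}$. Then
\begin{equation}\label{eq:add}
u_{b,a}=u_{a,a}+p_I^+,\qquad u_{a,b}=u_{a,a}+p_I^-,\qquad u_{b,b}=u_{a,a}+p_I^++p_I^-\le1 .
\end{equation}
Each $B_I^\pm$ is the preimage of a polygon of perimeter at most $4\nu$. Hence, by Lemma~\ref{lem:coarse}(c) and (d),
\begin{equation}\label{eq:sharp}
\int|\nabla p_I^\pm|\le12w\nu,\qquad \|p_I^\pm-\one_{B_I^\pm}\|_1\le16w^{-19}\nu .
\end{equation}
Let $Z_I$ be the set of $x\in\Omega$ at which both $\bar p_I^{\,+}$ and $\bar p_I^{\,-}$ exceed $\tau$.

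\begin{lemma}\label{lem:probe}
The following hold.
\begin{itemize}
\item[(a)] If $|I|\ge\theta$, then $\Ex|Z_I|=O(\rho w\nu|I|^2)$.
\item[(b)] For all $a,b\in[0,1]$ and $0<\phi\le1$, almost everywhere on $\Omega$,
\[
|\dperp\bar u_{a,b}|\le\bar e_{a,b}/\phi+\phi/\rho .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a), write $I=[a,b]$. Wherever $p_I^+\le3/4$, we have $p_I^+\le4|p_I^+-\one_{B_I^+}|$. So by \eqref{eq:sharp} and Markov's inequality, the set of $x$ for which $\bar p_I^{\,+}(x)>\tau$, but $p_I^+\le3/4$ on the whole probe, has area $O(w^{-19}\nu/\tau)=O(\rho w^{-9}\nu)$. The same holds for $p_I^-$.

For any other $x\in Z_I$, the probe contains a point where $p_I^+>3/4$ and a point where $p_I^->3/4$. By \eqref{eq:add}, at the first point $u_{b,a}>3/4$ and $u_{a,b}<1/4$, and at the second point the two functions exchange roles. Whichever point comes first, one of the two functions drops by more than $1/2$ in the direction $\xi$. The excess is at least twice the negative part of the derivative along $\xi$, so $\bar e_{a,b}(x)+\bar e_{b,a}(x)\ge1/\rho$ for almost every such $x$. Therefore
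\[
|Z_I|\le\rho\int(e_{a,b}+e_{b,a})+O(\rho w^{-9}\nu),
\]
and (a) follows from Lemma~\ref{lem:excess}.

For (b), let $v=\nabla\bar u_{a,b}$, which is the average of $\nabla u_{a,b}$ over the probe. By convexity, $|v|-\xi\cdot v\le\bar e_{a,b}$. Since $0\le u_{a,b}\le1$, we also have $\xi\cdot v\le1/\rho$. Thus
\[
(\xi^\perp\cdot v)^2=(|v|-\xi\cdot v)(|v|+\xi\cdot v)\le\bar e_{a,b}(\bar e_{a,b}+2/\rho)\le(\bar e_{a,b}/\phi+\phi/\rho)^2 .\qedhere
\]
\end{proof}

\subsection{Summing over dyadic intervals}

We now show that $\sigma$ is close to a function that varies little in the direction $\xi^\perp$. At each point we split $[0,1]$ into maximal dyadic intervals on which essentially only one sign is seen. Such an interval can be handled through the cuts at its two endpoints, and its parent confines the point to a small set.

\begin{lemma}\label{lem:tree}
There is a function $F$ on $\Omega$, depending on the signs and the grid and Lipschitz within each grid square, such that
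\[
\int_\Omega|F-\sigma|=O(\nu/w)\qquad\text{and}\qquad \Ex\int_\Omega|\dperp F|=O(w\theta J\nu).
\]
\end{lemma}

\begin{proof}
Consider the tree of dyadic intervals with root $I_0=[0,1]$ and leaves of length $\theta$. For $I=[a,b]$ in the tree, define
\[
\mu_I=\bar p_I^{\,+}+\bar p_I^{\,-}=\bar u_{b,b}-\bar u_{a,a},\qquad
\delta_I=\bar p_I^{\,+}-\bar p_I^{\,-}=\bar u_{b,a}-\bar u_{a,b}.
\]
If $I$ is $j$ generations above the leaves, let $\tau_I=2\cdot3^j\tau$. For $c\ge0$, write $\clip(g,c)=\max\{-c,\min\{g,c\}\}$. Working upward from the leaves, let $G_I=\delta_I$ if $I$ is a leaf, and $G_I=F_{I'}+F_{I''}$ if $I$ has children $I'$ and $I''$. In both cases let
\[
F_I=\clip\big(G_I,(\mu_I-\tau_I)_+\big).
\]
We take $F=F_{I_0}$.

First, we claim that $|F_I-\delta_I|\le\tau_I$. Since $\delta_I=\delta_{I'}+\delta_{I''}$, induction gives $|G_I-\delta_I|\le2\tau_I/3$. The claim follows because $\delta_I=\clip(\delta_I,\mu_I)$ and $\clip$ is 1-Lipschitz for the maximum norm on its two arguments.

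At the root, $\tau_{I_0}\le2\tau\theta^{-2}\le2w^{-3}$. We also have $|F-\delta_{I_0}|\le2\mu_{I_0}$. Using the first bound on $B$ and the second off $B$,
\[
\int_\Omega|F-\sigma|\le2w^{-3}|B|+2\int_\Omega|\mu_{I_0}-\one_B|+\int_\Omega|\delta_{I_0}-\sigma| .
\]
The first term is $O(\nu/w)$. So are the other two, because \eqref{eq:sharp} gives
\[
\int_\Omega|\bar p_{I_0}^{\,\pm}-\one_{B_{I_0}^\pm}|\le\rho\int|\nabla p_{I_0}^\pm|+\|p_{I_0}^\pm-\one_{B_{I_0}^\pm}\|_1=O(\nu/w).
\]

Next we bound the derivative. Off $Z_I$ we have $|\delta_I|\ge\mu_I-2\tau$, and hence $|G_I|\ge\mu_I-\tau_I$. (For a leaf, $\tau_I=2\tau$. Otherwise, $2\tau+2\tau_I/3\le\tau_I$.) So $F_I$ equals $\pm(\mu_I-\tau_I)_+$ off $Z_I$, and on $Z_I$ it equals either one of these two functions or $G_I$. Lipschitz functions have the same derivative almost everywhere on the set where they agree. It follows that $|\dperp F_I|\le|\dperp\mu_I|+\one_{Z_I}|\dperp G_I|$ almost everywhere. Unrolling this, and writing $\hat I$ for the parent of $I$, we obtain
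\begin{equation}\label{eq:unroll}
\int_\Omega|\dperp F|\ \le\ \int_\Omega|\dperp\mu_{I_0}|\ +\ \sum_{I\ne I_0}\int_{Z_{\hat I}}|\dperp\mu_I|\ +\ \sum_{I\text{ a leaf}}\int_{Z_I}|\dperp\delta_I| .
\end{equation}
We take expectations of the three terms in turn.
\begin{itemize}
\item For $a\in\{0,1\}$ we have $(\dperp u_{a,a})^2\le2e_{a,a}|\nabla u_{a,a}|$, and so $|\dperp u_{a,a}|\le e_{a,a}/\theta+\theta|\nabla u_{a,a}|$. By Lemma~\ref{lem:excess}, the first term has expectation $O(w\theta\nu)$.

\item For $I=[a,b]\ne I_0$, apply Lemma~\ref{lem:probe}(b) to $u_{a,a}$ and $u_{b,b}$ with $\phi=\theta/|I|$. By Lemmas~\ref{lem:excess} and~\ref{lem:probe}(a),
\[
\Ex\int_{Z_{\hat I}}|\dperp\mu_I|=O\big(w\nu\theta^2/\phi+\phi w\nu|I|^2\big)=O(w\theta|I|\nu).
\]
The lengths $|I|$ sum to 1 in each of the $J$ generations, so the second term has expectation $O(w\theta J\nu)$.

\item For a leaf $[a,b]$, apply Lemma~\ref{lem:probe}(b) to $u_{b,a}$ and $u_{a,b}$ with $\phi=1$. The same two lemmas bound its contribution by $O(w\theta^2\nu)$. There are $1/\theta$ leaves, so the third term has expectation $O(w\theta\nu)$.
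\end{itemize}
Adding the three bounds in \eqref{eq:unroll} proves the lemma.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:gain})]
Let $\Omega'$ be the set of points at distance more than $17w$ from the grid lines. Choose $t$ uniformly in $[0,16w]$, independently of everything else. For $x\in\Omega'$, let $x'=x+t\xi^\perp$. We estimate
\[
D=\Ex\int_{\Omega'}|\sigma(x')-\sigma(x)|\,dx
\]
in two ways.

Fix $x\in A_i$. With probability at least $1/2$ over the grid, $x\in\Omega'$. Given such a grid, Lemma~\ref{lem:basic}(c) shows that $x'\notin A_i$ with probability at least $1/2$ over $t$. In that case $\sigma(x')$ is either zero or a sign independent of $\sigma_i$, so the average of $|\sigma(x')-\sigma(x)|$ over the signs is 1. Hence $D\ge|B|/4\ge\nu/8$.

On the other hand, the segment $[x,x']$ lies in $\Omega$ and in one grid square, on which $x\mapsto x'$ is a translation. So by Lemma~\ref{lem:tree},
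\[
D\le16w\,\Ex\int_\Omega|\dperp F|+2\,\Ex\int_\Omega|F-\sigma|=O(w^2\theta J\nu+\nu/w).
\]
Since $w^2\theta J\le3/C_0$, this is less than $\nu/8$ when $C_0$ and $w$ are large enough. Thus \eqref{eq:assume} is impossible.
\end{proof}

\section{Worst-case faults}

Theorem~\ref{thm:pattern} is a local statement, so we can defeat a wiring by repeating the pattern. Write $\Phi(L)=L^{1/4}/(\log L)^{3/4}$. For all large $L$, the theorem gives an integer $w=\Omega(\Phi(L))$ and a pattern of side $n\le2^L$ that has no $w$-placement.

\begin{theorem}\label{thm:worst}
There is a constant $\eps_0>0$ such that the following holds whenever $1/N\le\eps\le\eps_0$. There is an $N$-cell wafer, with at most $2\sqrt\eps N$ dead cells, on which every wiring of loss at most $\eps N$ has width $\Omega(\Phi(\log(1/\eps)))$.
\end{theorem}

\begin{proof}
Take a pattern of side $n\le\eps^{-1/4}$ with $w=\Omega(\Phi(\log(1/\eps)))$. The wafer contains at least $N/(4n^2)\ge2\eps N$ disjoint $n\times n$ blocks. Copy the pattern into $\lfloor\eps N\rfloor+1\le2\eps N$ of them, and make all other cells live. This creates at most $2\sqrt\eps N$ dead cells.

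In a wiring of loss at most $\eps N$, some copy contains neither an unused live cell nor a border node. By Lemma~\ref{lem:block}, the width of the wiring exceeds $w$.
\end{proof}

\section{Random faults}

A random wafer contains many copies of every sufficiently small pattern. This gives the same bound with one more logarithm.

\begin{theorem}\label{thm:random}
Fix $p\in(0,1)$, and let cells fail independently with probability $p$. There is a constant $\eps_0=\eps_0(p)>0$ such that the following holds whenever $1/N\le\eps\le\eps_0$. With probability at least $1-e^{-\sqrt N/2}$, every wiring of loss at most $\eps N$ has width $\Omega(\Phi(\log\log(1/\eps)))$.
\end{theorem}

\begin{proof}
Let $q=\min\{p,1-p\}$. Take a pattern of side $n$ with $q^{n^2}\ge\eps^{1/4}$ and $w=\Omega(\Phi(\log\log(1/\eps)))$. Choose at least $N/(4n^2)$ disjoint $n\times n$ blocks. Each equals the pattern with probability at least $\eps^{1/4}$, independently of the others.

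Since $n^2\le\log(1/\eps)$, the expected number of copies is at least $4\sqrt\eps N$ when $\eps$ is small. By the Chernoff bound, there are more than $2\sqrt\eps N>\eps N$ copies, except with probability at most $e^{-\sqrt\eps N/2}\le e^{-\sqrt N/2}$. We conclude as in Theorem~\ref{thm:worst}.
\end{proof}

Taking $\eps=\Theta(N^{-1/2})$ in the last two theorems gives the bounds stated in the introduction. Together with Theorem~\ref{thm:LL}, they yield the following.

\begin{corollary}
The least width that allows a full wiring of every $N$-cell wafer is between $(\log N)^{1/4-o(1)}$ and $O(\log N)$. If cells fail independently with probability $1/2$, then with high probability the least width of a full wiring is between $(\log\log N)^{1/4-o(1)}$ and $O(\log\log N)$.
\end{corollary}

\end{document}
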